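\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\BMM}{\mathrm{BMM}}
\newcommand{\MPP}{\mathrm{MPP}}
\newcommand{\TBMM}{\mathsf{T}_{\mathrm{BMM}}}
\newcommand{\TMPP}{\mathsf{T}_{\mathrm{MPP}}}

\title{Simple and Deterministic Multiple Source Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saha, Xu and Ye recently proved that computing the distances from $p$ sources in an
undirected unweighted $n$-vertex graph is equivalent, up to $n^{o(1)}$ factors, to
multiplying a $p\times n$ Boolean matrix by an $n\times n$ one. Their algorithm uses a
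new randomized graph decomposition and a scoring system that decides which searches to
advance next.

We give a short proof that needs neither. We cover the edges with small-diameter clusters
by textbook ball growing, run ordinary breadth-first search from each source, and batch
the work by a fixed rule: a cluster with $m$ vertices is served once every $m$ rounds.
The reduction is deterministic and loses a factor of only $O(\log n)$. The same two
lemmas also handle small integer weights.
\end{abstract}

\section{Introduction}

Two classical algorithms mark the extremes of distance computation in a dense undirected
unweighted graph. Breadth-first search (BFS) handles one source in $O(n^2)$ time, and
Seidel's algorithm \cite{Sei95} handles all $n$ sources in $n^{\omega+o(1)}$ time, where
$\omega$ is the exponent of matrix multiplication. This paper concerns the range in
between.

\begin{definition}[Multiple Source Shortest Paths]
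An instance of MSSP consists of an $n$-vertex graph $G=(V,E)$ and a set $S\subseteq V$ of
$p$ sources. The output is the table of distances $\dist(s,v)$ for $(s,v)\in S\times V$.
\end{definition}

Saha, Xu and Ye \cite{SXY26} determined the complexity of this problem by tying it to
rectangular matrix multiplication. Their proof, the only one we know of, builds a
decomposition by random sampling at many scales. It then interleaves the $p$ searches
adaptively, and analyzes correctness and progress for the interleaved process as a whole.

\begin{question}
Can the same bound be obtained from elementary parts, and without randomness?
\end{question}

\subsection{Shortest Paths in Undirected Unweighted Graphs}

Write $\BMM(a,b,c)$ for the problem of multiplying an $a\times b$ Boolean matrix by a
$b\times c$ one, and $\TBMM(a,b,c)$ for its time complexity. Let $\omega(\sigma,1,1)$ be
the exponent of multiplying an $n^\sigma\times n$ matrix by an $n\times n$ matrix. The
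main theorem of \cite[Theorem 1.2]{SXY26} says that MSSP and $\BMM(p,n,n)$ are equivalent
up to $n^{o(1)}$ factors for randomized algorithms, under the growth assumption
\begin{equation}\label{eq:growth}
\TBMM(2a,2m,2m)\ \ge\ 4\,\TBMM(a,m,m)\qquad\text{for all }a,m\ge1 .
\end{equation}
Without the assumption, their proof gives the running time $n^{\omega(\sigma,1,1)+o(1)}$
for $p=n^\sigma$. We prove both statements, in a slightly stronger form.

\begin{theorem}\label{thm:main}
On undirected unweighted graphs, MSSP is equivalent to $\BMM(p,n,n)$ up to an $O(\log n)$
factor, by deterministic reductions. Precisely:
\begin{enumerate}
\item[(a)] If \eqref{eq:growth} holds, then MSSP can be solved in
$O(\TBMM(p,n,n)\log n)$ time.
\item[(b)] Fix $\sigma\in[0,1]$ and $\tau\ge2$, and do not assume \eqref{eq:growth}. If
$\BMM(n^\sigma,n,n)$ can be solved in $O(n^\tau)$ time, then MSSP with $p=O(n^\sigma)$
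can be solved in $O(n^\tau\log n)$ time. In particular, it can be solved deterministically
in $n^{\omega(\sigma,1,1)+o(1)}$ time.
\item[(c)] $\BMM(p,n,n)$ reduces in $O(n^2)$ time to $O(1)$ instances of MSSP with at
most $n$ vertices and at most $p$ sources.
\end{enumerate}
If the BMM algorithm in (a) or (b) is randomized with bounded error, the MSSP algorithm
takes one more factor of $\log n$ and succeeds with high probability.
\end{theorem}

The method extends to weights in $[B]=\{1,\dots,B\}$, which recovers
\cite[Theorem 1.3]{SXY26} for polynomially bounded $B$. Let $\MPP(a,b,c\mid B)$ denote
the Min-Plus product of matrices with entries in $[B]\cup\{\infty\}$, and let
$\TMPP(a,b,c\mid B)$ be its time complexity.

\begin{theorem}\label{thm:weighted}
Let $B\le\poly(n)$. On undirected graphs with weights in $[B]$, MSSP can be solved
deterministically in $O(\TMPP(p,n,n\mid B)\log^3 n)$ time if $\TMPP(\,\cdot\mid B)$
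satisfies \eqref{eq:growth}. With no assumption, it can be solved deterministically in
$Bn^{\omega(\sigma,1,1)+o(1)}$ time for $p=O(n^\sigma)$. Conversely, $\MPP(p,n,n\mid B)$
reduces to $O(1)$ such instances of MSSP.
\end{theorem}

Two changes account for the simplification.

\paragraph{Covering edges.}
The decomposition in \cite{SXY26} partitions $V$ into parts of small diameter whose full
neighborhoods have small total size. BFS needs less: it suffices that each \emph{edge}
lies inside some cluster. A cover of this kind comes from deterministic ball growing, in
a few lines. This removes the sampling and its probabilistic analysis. It also gives the
deterministic MSSP algorithm sought in the fourth open question of \cite{SXY26}.

\paragraph{A fixed timetable.}
The scheduler in \cite{SXY26} keeps a score for each cluster and serves a cluster whose
score exceeds a threshold that depends on the number of unfinished sources. The analysis
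shows that such a cluster always exists, divides the run into phases as sources finish,
treats small and large clusters separately, and groups the large ones by size. We choose
the service times in advance, and all of these steps are replaced by one sum. Each search
is an unmodified BFS, so no invariant about the interleaving is needed either.

\subsection{Related Works}

The overall plan is due to \cite{SXY26}: expand BFS layers cluster by cluster, use small
diameter to limit the layers that meet a cluster, and multiply in batches whose height is
proportional to the cluster size. The scaling calculation in Lemma~\ref{lem:scale}, the
reductions from matrix products, and the use of one clustering per weight class also
follow that paper. We reprove what we use.

Ball growing goes back to Awerbuch \cite{Awe85}, and Lemma~\ref{lem:cover} is a simple
case of the sparse covers of Awerbuch and Peleg \cite{AP90}. We claim no novelty for it.
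That a small-diameter cluster meets few BFS layers was exploited in external memory by
Mehlhorn and Meyer \cite{MM02}, and Meyer and Zeh \cite{MZ03} postpone the relaxation of
edges according to their weight class. Sparse covers are also used for low-energy
distributed BFS \cite{GT24}. Periodic service is a familiar device in scheduling. Our
contribution is its use for batching matrix products (Lemma~\ref{lem:batch}), together
with the observation that an edge cover suffices.

For $n^\sigma$ sources, Elkin and Neiman \cite{EN20} obtained \emph{approximate}
distances in rectangular matrix multiplication time. Directed reachability was solved
within the same bound in \cite{SXY26} and by Kogan and Parter \cite{KP26}, whose analysis
uses the same inequality as Lemma~\ref{lem:scale}(b). We do not treat directed graphs.

\subsection{Open Questions}

\begin{enumerate}
\item The factor $\log n$ in Theorem~\ref{thm:main} is the diameter of the clusters. Can
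it be avoided?
\item Part (b) needs no assumption but compares exponents. Does part (a), which compares
running times at each $n$, hold without \eqref{eq:growth}?
\end{enumerate}

\paragraph{Outline.}
Section~\ref{sec:overview} explains the idea and Section~\ref{sec:prelims} fixes the cost
model. Section~\ref{sec:cover} constructs the cover. Section~\ref{sec:mssp} proves
Theorems~\ref{thm:main} and~\ref{thm:weighted}.

\section{Technical Overview}\label{sec:overview}

We cover the edges by clusters of diameter $O(\log n)$ and total size at most $2n$. A BFS
can expand a layer by making one vector--matrix product, or \emph{query}, for each
cluster that the layer meets. It then queries each cluster only $O(\log n)$ times. The
difficulty is that the queries are adaptive, and different sources reach the clusters in
different orders.

\subsection{Warm-Up: Clusters of Equal Size}

Suppose that there are $q\le p$ clusters, each with about $n/q$ vertices. Run the
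searches in lockstep, answering one query of each per step, for $O(q\log n)$ steps. In
each step, sort the queries by cluster and pack them into blocks of $p/q$ rows. There are
at most $q$ full blocks and at most $q$ partial ones. By \eqref{eq:growth}, multiplying a
block costs an $O(1/q^2)$ fraction of $\TBMM(p,n,n)$. The total is
$O(\TBMM(p,n,n)\log n)$.

\subsection{Clusters of Different Sizes}

Lockstep fails in general. Tiny clusters can force $\Omega(n)$ steps, and a huge cluster
may then be multiplied in very many steps for the sake of one source each time. The
remedy is to serve a cluster of size $m$ only once every $m$ rounds. A query then waits
at most as many rounds as its cluster has vertices. Since the sizes sum to at most $2n$,
every search ends within $O(n\log n)$ rounds. A cluster of size $m$ is therefore served
$O((n/m)\log n)$ times, exactly as in the warm-up.

\section{Preliminaries}\label{sec:prelims}

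We work on a word RAM, and logarithms are to base $2$. Graphs need not be connected.
Non-integer matrix dimensions are rounded up.

Let $T(a,m)$ be the time needed to multiply an $a\times m$ matrix by an $m\times m$
matrix. Thus $T(a,m)=\TBMM(a,m,m)$, except in Section~\ref{sec:weighted}, where
$T(a,m)=\TMPP(a,m,m\mid B)$. We use the usual facts: $T$ is monotone (by padding),
$T(O(a),m)=O(T(a,m))$ (by splitting rows), $T(1,m)=O(m^2)$, and $T(a,m)\ge am+m^2$ (the
input size). Our running times are stated in terms of
\[
M\ :=\ \max_{1\le m\le n}\ (n/m)^2\; T\bigl(\lceil pm/n\rceil,\,m\bigr).
\]
Taking $m=n$ shows that $M\ge pn+n^2$.

\begin{lemma}\label{lem:scale}
(a) If $T(2a,2m)\ge4T(a,m)$ for all $a,m\ge 1$, then $M=O(T(p,n))$.
(b) Let $\sigma\in[0,1]$ and $\tau\ge2$. If $T(m^\sigma,m)=O(m^\tau)$ and
$p=O(n^\sigma)$, then $M=O(n^\tau)$.
\end{lemma}

\begin{proof}
Fix $m\le n$ and let $a=\lceil pm/n\rceil$.

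(a) If $a=1$, then $(n/m)^2T(a,m)=O(n^2)$. Otherwise $a\le 2pm/n$. With $q$ the largest
power of two not exceeding $n/m$,
\[
(n/m)^2\,T(a,m)\le 4q^2\,T(a,m)\le 4\,T(qa,qm)\le 4\,T(2p,n)=O(T(p,n)).
\]

(b) Since $m/n\le(m/n)^\sigma$, we have $a=O(m^\sigma)$. Hence
$(n/m)^2T(a,m)=O(n^2m^{\tau-2})=O(n^\tau)$.
\end{proof}

\section{Low Diameter Edge Cover}\label{sec:cover}

\begin{lemma}\label{lem:cover}
Given an undirected unweighted graph $G$ with $n$ vertices, one can compute in linear
time nonempty vertex sets $C_1,\dots,C_k$, called \emph{clusters}, such that:
\begin{enumerate}
\item[(i)] the two ends of every edge lie in a common cluster;
\item[(ii)] any two vertices of a cluster are at distance at most $2\log n+2$;
\item[(iii)] $\sum_i|C_i|\le 2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $H=G$ and repeat the following steps until $H$ has no vertices.
\begin{mdframed}
\begin{enumerate}
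\item Pick a vertex of $H$, and let $U_r$ be the ball of radius $r$ around it in $H$.
\item Find the least $r\ge0$ with $|U_{r+1}|\le2|U_r|$.
\item Output $U_{r+1}$ as a cluster, and delete $U_r$ from $H$.
\end{enumerate}
\end{mdframed}
For (i), consider the first step that deletes an end of a given edge. The edge is still
in $H$ and has an end in $U_r$, so both ends are in $U_{r+1}$. For (ii), the ball doubled
at each radius before $r$, so $2^r\le|U_r|\le n$ and the cluster has radius at most
$\log n+1$. For (iii), each cluster is at most twice as large as the set deleted with it,
and the deleted sets are disjoint. Finally, the BFS that finds $U_{r+1}$ scans only edges
incident to $U_r$, and these are then deleted.
\end{proof}

\section{Undirected Multiple Source Shortest Paths}\label{sec:mssp}

\subsection{Undirected Unweighted Multiple Source Shortest Paths}

A \emph{query} to a square matrix $A$ submits a row vector $x$ and receives the product
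of $x$ with $A$. We consider programs that wait for the answer to each query before they
continue, so a query may depend on all earlier answers. The next lemma does not involve
graphs.

\begin{lemma}\label{lem:batch}
Let $d,\phi\ge1$ be integers. Let $A_1,\dots,A_k$ be square matrices of orders
$n_1,\dots,n_k\in[n]$ with $\sum_i n_i\le\phi n$. Suppose that each of $p$ programs
queries each $A_i$ at most $d$ times. Then all the programs can be run to completion in
time $O(\phi^2dM)$, plus the time of their own computation between queries.
\end{lemma}

\begin{proof}
Let $h_i=\lceil pn_i/n\rceil$, and use the following timetable.
\begin{mdframed}
\begin{enumerate}
\item In round $0$, run each program until it makes a query or halts.
\item In round $t=1,2,\dots,\phi dn$, for every $i$ such that $n_i$ divides $t$:
\begin{enumerate}
\item Pack the queries now waiting at $A_i$ into blocks of $h_i$ rows, padding the last
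block if necessary, and multiply each block by $A_i$.
\item Run each program that got an answer until it makes another query or halts.
\end{enumerate}
\end{enumerate}
\end{mdframed}

\paragraph{Correctness.}
A query to $A_i$ made in round $t$ is answered by round $t+n_i$. So every program halts
by round $\sum_i dn_i\le\phi dn$.

\paragraph{Running Time.}
The matrix $A_i$ is served in at most $\phi dn/n_i$ rounds, each with at most one padded
block. It receives at most $dp$ queries, so it has at most $dp/h_i\le dn/n_i$ full
blocks. By the definition of $M$, a block costs $T(h_i,n_i)\le(n_i/n)^2M$. All products
together therefore cost at most
\[
\sum_i\frac{(\phi+1)dn}{n_i}\cdot\frac{n_i^2}{n^2}\,M
\ =\ (\phi+1)\,dM\sum_i\frac{n_i}{n}\ \le\ \phi(\phi+1)\,dM .
\]
The divisibility tests take $O(\phi dn\cdot k)=O(\phi^2dn^2)$ time, which is
$O(\phi^2dM)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
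Compute the clusters of Lemma~\ref{lem:cover}, and let $A_i$ be the adjacency matrix of
$G[C_i]$. Also store, for each vertex, the list of clusters that contain it. This takes
$O(n^2+\sum_i|C_i|^2)=O(n^2)$ time. The program for a source $s$ is as follows.
\begin{mdframed}
Mark $s$ and set $L_0=\{s\}$. For $r=0,1,\dots$, while $L_r\ne\emptyset$:
\begin{enumerate}
\item For each cluster $C_i$ that meets $L_r$, query $A_i$ with the indicator vector of
$L_r\cap C_i$.
\item Let $L_{r+1}$ be the set of unmarked vertices that have a $1$ in some answer, and
mark them.
\end{enumerate}
Report distance $r$ for the vertices of $L_r$, and $\infty$ for unmarked vertices.
\end{mdframed}

\paragraph{Correctness.}
By (i), a vertex has a $1$ in some answer exactly when it has a neighbor in $L_r$. So the
program is BFS, and $L_r=\{v:\dist(s,v)=r\}$.

\paragraph{Running Time.}
By (ii) and the triangle inequality, a cluster meets at most $d=\lfloor2\log n\rfloor+3$
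layers, so the program queries each $A_i$ at most $d$ times. It finds the clusters that
meet $L_r$ from the lists of the vertices in $L_r$, and spends $O(|C_i|)$ time to write a
query to $A_i$ and read the answer. By (iii), its own computation takes $O(dn)$ time.
Lemma~\ref{lem:batch} with $\phi=2$ now runs all $p$ programs in time
$O(dM+dpn)=O(M\log n)$, and Lemma~\ref{lem:scale} gives (a) and (b).

If the BMM algorithm is randomized, repeat each product $O(\log n)$ times and take the
entrywise majority. There are only $\poly(n)$ products, so with high probability all are
correct.

\paragraph{The converse.}
Cutting each dimension into $O(1)$ parts reduces $\BMM(p,n,n)$ to $O(1)$ products $XY$
whose dimensions are all at most $n/3$. For each, form a graph with three layers: the
rows of $X$, the inner indices, and the columns of $Y$. The ones of $X$ and of $Y$ give
the edges between consecutive layers, and the first layer is the source set. Then
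$(XY)[i,j]=1$ exactly when row $i$ and column $j$ are at distance $2$. This proves (c).
\end{proof}

\subsection{Extension to Bounded Weights}\label{sec:weighted}

Here queries are Min-Plus products, written $x\star A$. Lemmas~\ref{lem:scale}
and~\ref{lem:batch} apply unchanged, provided that all finite entries lie in $[B]$. We
only have to replace BFS by a version of Dijkstra's algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
For each power of two $b\le B$, let $E_b$ be the set of edges with weight in $[b,2b)$.
Apply Lemma~\ref{lem:cover} to $(V,E_b)$, ignoring weights, and say that the resulting
clusters have \emph{scale} $b$. For such a cluster $C$, let $A_C$ be the $C\times C$
matrix with entry $\wt(u,v)$ if $uv\in E_b$, and $\infty$ otherwise. The orders of all
these matrices sum to at most $\phi n$ with $\phi=O(\log n)$, and they can be built in
$O(n^2\log n)$ time.

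The program for $s$ keeps labels $\delta(v)$, initially $0$ at $s$ and $\infty$
elsewhere, and a heap of timed events. Every unsettled vertex $v$ with a finite label is
an event at time $\delta(v)$.
\begin{mdframed}
While the heap is not empty, remove an earliest event.
\begin{enumerate}
\item If it is a vertex $u$, settle $u$. For each cluster $C\ni u$, of scale $b$ say, let
$r=b\lceil\delta(u)/b\rceil$. Insert the event $(C,r)$ at time $r+\frac12$, unless it is
already present.
\item If it is a pair $(C,r)$ with $C$ of scale $b$, set $x[u]=\delta(u)-(r-b)$ for the
settled $u\in C$ with $\delta(u)>r-b$, and $x[u]=\infty$ for the other $u\in C$. Query
$y=x\star A_C$. For each unsettled $v\in C$, set
$\delta(v)\gets\min\{\delta(v),\,y[v]+r-b\}$.
\end{enumerate}
\end{mdframed}

\paragraph{Correctness.}
Step 1 creates events later than time $\delta(u)$. Step 2 creates labels of at least
$r+1$, because $x[u]\ge1$ and the entries of $A_C$ are at least $b$. So events occur in
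order of time. In particular, each pair $(C,r)$ occurs at most once, and the finite
entries of $x$ lie in $[b]\subseteq[B]$.

Every finite label is the length of a walk from $s$, so no vertex $v$ is settled before
time $\dist(s,v)$. We show by induction on $\dist(s,v)$ that every reachable $v$ is
settled at exactly that time. This is clear for $s$. Otherwise, let $uv\in E_b$ be the
last edge of a shortest path to $v$, and let $C$ be a cluster of scale $b$ containing $u$
and $v$. By induction, $u$ is settled with $\delta(u)=\dist(s,u)$. This causes an event
$(C,r)$ with $r-b<\delta(u)\le r$. Its time is $r+\frac12<\delta(u)+b\le\dist(s,v)$, so
$v$ is still unsettled, and afterwards $\delta(v)=\dist(s,v)$.

\paragraph{Running Time.}
A cluster of scale $b$ has weighted diameter $O(b\log n)$, so $\lceil\dist(s,u)/b\rceil$
takes $O(\log n)$ values on it. Each matrix is thus queried at most $d=O(\log n)$ times.
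The program's own computation consists of $O(\phi dn)$ heap operations and elementary
steps, and takes $O(n\log^3n)$ time. By Lemma~\ref{lem:batch}, the total time is
$O(M\log^3n)$, and Lemma~\ref{lem:scale}(a) gives the first bound. For the second, we use
the fact that a Min-Plus product with entries in $[B]\cup\{\infty\}$ costs at most $B$
times an ordinary product of the same shape, up to polylogarithmic factors \cite{AGM97}.
The calculation in Lemma~\ref{lem:scale}(b) then gives
$M\le Bn^{\omega(\sigma,1,1)+o(1)}$.

\paragraph{The converse.}
The case $B=1$ is Theorem~\ref{thm:main}(c), so let $c=\lfloor B/2\rfloor\ge1$. Cutting
$[B]$ into at most three intervals and shifting each reduces the problem to at most nine
products $X\star Y$ with finite entries in $[c]$. Use the three-layer graphs as before,
with an edge of weight $c+z\le B$ for each finite entry $z$. A two-edge path from the
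first layer to the third weighs at most $4c$. Any other path between these layers has at
least four edges and weighs more than $4c$. So $(X\star Y)[i,j]$ equals $\dist(i,j)-2c$
if $\dist(i,j)\le4c$, and is $\infty$ otherwise.
\end{proof}

\end{document}
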